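\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[Strong solutions from a bounded numerical solution]
{A short proof that a bounded numerical solution on a fine mesh
yields a strong solution of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
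B.~Li proved that the three-dimensional Navier--Stokes equations have a unique
strong solution on $[0,T]$ whenever one finite element solution is bounded in
$L^\infty(0,T;L^4)$ and the mesh is fine enough in terms of this bound and the
initial value. We give a short proof, based on two energy estimates for a system
of ordinary differential equations and H\"older's inequality. It needs no local
existence theorem, regularity criterion or continuation of solutions, and it
improves the mesh condition.
\end{abstract}

\maketitle

\section{Introduction}

In three dimensions the Navier--Stokes equations have global weak solutions
\cite{Hopf,Leray}, but the classical theory supplies strong solutions only for
short times or small data \cite{Heywood,KL}. The error analysis of numerical
methods therefore usually starts from the assumption that a strong solution
exists; see, for example, \cite{HR82}.

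Several authors have reversed this order and deduced existence from a computed
solution. Early results of this kind are \cite{BPS,HR86}. According to the
account in \cite{BGT}, on which we rely here, the criterion of Bona, Pritchard
and Scott \cite{BPS} involves the $L^\infty(0,T;L^q)$ norm of the numerical
solution, $3<q<6$, and takes an a priori $L^2$ error estimate as a hypothesis.
The criteria of \cite{BGT,CCRT,DR} ask for a small residual, and \cite{Pham}
treats continuous approximate solutions in the whole space. Li \cite{Li}
considered the problem
\begin{equation}\label{NS}
\partial_t\bu+\bu\cdot\nabla\bu-\mu\Delta\bu+\nabla p=0,\qquad
\nabla\cdot\bu=0,\qquad \bu|_{\partial\Omega}=0,\qquad \bu(0)=\bu^0,
\end{equation}
with $\mu>0$, in a convex polyhedron $\Omega\subset\mathbb{R}^3$. He showed that
an $L^\infty(0,T;L^4)$ bound for one fully discrete finite element solution
suffices, under a mesh condition that does not depend on $T$.

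Li's proof, the only one known to us, extends the exact solution by one time
step at a time. The extension lemma rests on a local existence theorem for rough
domains, Serrin's interior regularity theorem, interpolation spaces, and a chain
of a priori estimates that reaches $\partial_{tt}\bu$. The induction is closed
by an error estimate in $L^\infty(0,T;L^4)$.

We keep the cycle that underlies Li's argument: an $L^4$ bound gives regularity,
regularity gives a small error, and a small error gives back the $L^4$ bound.
Three changes make the proof short.
\begin{enumerate}
\item We compare the numerical solution with the spectral Galerkin
approximations of \eqref{NS}. These exist for all times and are smooth in time,
so nothing has to be extended. The exact solution appears only at the end, as
their limit.
\item One inequality for the convection term gives the regularity estimate, the
error estimate and uniqueness. Since we integrate the equation over each time
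step, no bound for a second time derivative is needed.
\item We estimate the error only in $L^2$. The $L^4$ bound passes from the
numerical solution $\bv$ to the Galerkin approximation $\bw$ by H\"older's
inequality:
\begin{equation}\label{transfer}
\|\bw\|_{L^4}^4=\int_\Omega|\bw|^2\bw\cdot\big(\bv+(\bw-\bv)\big)\,\mathrm{d}x
\le\|\bw\|_{L^4}^3\|\bv\|_{L^4}+\|\bw\|_{L^6}^3\|\bw-\bv\|_{L^2}.
\end{equation}
\end{enumerate}

The individual tools are classical. The Galerkin construction is due to Hopf
\cite{Hopf}; see \cite{Heywood} for its use with Stokes eigenfunctions. The
energy estimate for the time derivative goes back to Kiselev and Ladyzhenskaya
\cite{KL}, and the splitting of the error by a Ritz projection to Wheeler
\cite{Wheeler}. The idea of combining an $L^2$ error estimate with an $L^q$ bound
for the numerical solution should be credited to \cite{BPS}. The contribution of
this paper is the shorter route through them.

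\section{Notations and main results}

We write $\bL^q=L^q(\Omega)^3$ and $\bH^k=H^k(\Omega)^3$, and denote the $L^2$
inner product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$. As in \cite{Li},
$\dot\bL^2$ and $\dot\bH^1$ are the closures in $\bL^2$ and $\bH^1$ of the
divergence-free fields in $C_0^\infty(\Omega)^3$, while
$\dot\bH^2=\dot\bH^1\cap\bH^2$, and $L^2_0$ consists of the $L^2$ functions with
mean zero. Recall that $\dot\bH^1=\{\bv\in\bH^1_0:\nabla\cdot\bv=0\}$ and that
the orthogonal complement of $\dot\bL^2$ in $\bL^2$ is $\nabla H^1$
\cite[Chapter I, Theorems 1.4 and 1.6]{Temam}.

Let $\bX_h\times V_h\subset\bH^1_0\times L^2_0$ be finite element spaces of mesh
size $h$ such that, with $C$ independent of $h$,
\begin{align}
&\inf_{\bv_h\in\bX_h}\|\nabla(\bv-\bv_h)\|\le Ch\|\bv\|_{H^2}
&&\forall\,\bv\in\bH^1_0\cap\bH^2,\label{approx}\\
&\|q_h\|\le C\sup_{0\ne\bv_h\in\bX_h}
\frac{|(\nabla\cdot\bv_h,q_h)|}{\|\bv_h\|_{H^1}}
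&&\forall\,q_h\in V_h,\label{infsup}\\
&\nabla\cdot\bv_h\in V_h&&\forall\,\bv_h\in\bX_h.\label{div}
\end{align}
These conditions cover the spaces of \cite{Li}. There the mesh is quasi-uniform
and the approximation property is stated in $L^2$ with order $h^2$. This gives
\eqref{approx} in the usual way, by comparison with the linear interpolant and
the inverse inequality on each element.

By \eqref{div},
\[
\bZ_h:=\{\bv_h\in\bX_h:(\nabla\cdot\bv_h,q_h)=0\ \ \forall\,q_h\in V_h\}
\subset\dot\bH^1 .
\]
The Stokes--Ritz projection of the velocity, $R_h:\dot\bH^1\to\bZ_h$, is the
orthogonal projection for the inner product $(\nabla\cdot\,,\nabla\cdot\,)$.

Let $\tau=T/N$, $t_n=n\tau$ and $I_n=(t_{n-1},t_n]$. The scheme of \cite{Li}
starts from $\bu_h^0=R_h\bu^0$ and determines
$(\bu_h^n,p_h^n)\in\bZ_h\times V_h$, $n=1,\dots,N$, by
\begin{equation}\label{FEM}
\Big(\frac{\bu_h^n-\bu_h^{n-1}}{\tau},\bv_h\Big)
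-(\bu_h^n,\bu_h^{n-1}\cdot\nabla\bv_h)+\mu(\nabla\bu_h^n,\nabla\bv_h)
-(p_h^n,\nabla\cdot\bv_h)=0
\end{equation}
for all $\bv_h\in\bX_h$. We put $\bu_{h,\tau}(t)=\bu_h^n$ for $t\in I_n$.

The following is \cite[Theorem 2.1]{Li}, with explicit thresholds.

\begin{theorem}\label{main}
There is a constant $C_*>0$, depending only on $\Omega$ and the constants in
\eqref{approx}--\eqref{infsup}, with the following property. For $M>0$ let
\begin{equation}\label{thresholds}
h_M=\exp\big(-C_*(1+M/\mu)^8\big),\qquad \tau_M=h_M/\mu .
\end{equation}
Suppose that $\bu^0\in\dot\bH^2$, $\tau<\tau_M$, $h<h_M$ and
\begin{equation}\label{hyp}
\|\bu_{h,\tau}\|_{L^\infty(0,T;L^4)}+\|\bu^0\|_{H^2}+1\le M .
\end{equation}
Then \eqref{NS} has a unique solution such that
\begin{equation}\label{reg}
\bu\in L^\infty(0,T;\dot\bH^2)\quad\text{and}\quad
\partial_t\bu\in L^\infty(0,T;\dot\bL^2).
\end{equation}
\end{theorem}

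\begin{remark}
The thresholds \eqref{thresholds} decrease with $M$ and do not involve $\bu$,
$\bu^0$ or $T$. For comparison, the lower bound stated in
\cite[Remark 2.1]{Li} is $\exp(-C\mu^{-897}M^{900})$. Both are far too small for
practical computation.
\end{remark}

\begin{remark}\label{remerr}
The proof also gives
$\|\bu-\bu_{h,\tau}\|_{L^\infty(0,T;L^2)}\le C_{M,\mu}(\tau+h)$, with a constant
independent of $T$.
\end{remark}

\section{Proof of Theorem \ref{main}}

Divide all velocities by $\mu$ and all pressures by $\mu^2$, and multiply $t$,
$T$ and $\tau$ by $\mu$. Then \eqref{NS} and \eqref{FEM} hold with viscosity $1$,
and \eqref{hyp} holds with $1+M/\mu$ in place of $M$. It is therefore enough to
treat the case
\begin{equation}\label{mesh}
\mu=1,\qquad M\ge1,\qquad \tau,h<\exp(-C_*M^8).
\end{equation}
Until $C_*$ is chosen in \eqref{close}, we use the last condition only through
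$\tau\le1$.

The letter $C$ denotes generic constants that depend only on $\Omega$ and the
constants in \eqref{approx}--\eqref{infsup}. The letter $K$ denotes generic
constants of the form $\exp(CM^8)$. Since $M\ge1$, any fixed polynomial in $C$,
$M$ and $K$ is bounded by another $K$.

Let $A$ be the Stokes operator in $\dot\bL^2$, defined by
$(A\bv,\bz)=(\nabla\bv,\nabla\bz)$ for all $\bz\in\dot\bH^1$. It is positive and
self-adjoint with compact inverse. Besides the Sobolev--Poincar\'e inequality
\begin{equation}\label{sobolev}
\|\bv\|_{L^q}\le C_0\|\nabla\bv\|\qquad(\bv\in\bH^1_0,\ 2\le q\le6),
\end{equation}
in which we fix $C_0\ge1$, we need two facts about the stationary linear Stokes
problem. First, on a convex polyhedron, $D(A)=\dot\bH^2$ and $\|A\bv\|$ is
equivalent to $\|\bv\|_{H^2}$ on this space \cite{Dauge}. Second,
\eqref{infsup} implies
$\inf_{\bz_h\in\bZ_h}\|\nabla(\bv-\bz_h)\|\le
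C\inf_{\bv_h\in\bX_h}\|\nabla(\bv-\bv_h)\|$ for $\bv\in\dot\bH^1$
\cite[Chapter II, proof of Theorem 1.1]{GR}. Hence
\begin{equation}\label{ritz}
\|\nabla(\bv-R_h\bv)\|\le Ch\|A\bv\|\quad(\bv\in\dot\bH^2),\qquad
\|\bv-R_h\bv\|\le Ch\|\nabla\bv\|\quad(\bv\in\dot\bH^1).
\end{equation}
Indeed, the first bound follows from these two facts and \eqref{approx}. For the
second, $\bz=\bv-R_h\bv$ satisfies
$\|\bz\|^2=(\nabla\bz,\nabla(I-R_h)A^{-1}\bz)\le Ch\|\nabla\bv\|\|\bz\|$.

For $\bz,\bw,\bv\in\dot\bH^1$ put $b(\bz,\bw,\bv)=(\bz\cdot\nabla\bw,\bv)$.
Integration by parts gives $b(\bz,\bw,\bv)=-b(\bz,\bv,\bw)$, so
$b(\bz,\bv,\bv)=0$. Since
$\|\bz\|_{L^4}\le\|\bz\|^{1/4}\|\bz\|_{L^6}^{3/4}$, we obtain from
\eqref{sobolev} and Young's inequality with exponents $8$, $8/3$, $2$ that
\begin{equation}\label{b}
|b(\bz,\bw,\bv)|\le\|\bz\|_{L^4}\|\bw\|_{L^4}\|\nabla\bv\|
\le C\|\bw\|_{L^4}^8\|\bz\|^2+\tfrac14\|\nabla\bz\|^2+\tfrac14\|\nabla\bv\|^2 .
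\end{equation}
If $\bw\in\dot\bH^2$, then $\|\nabla\bw\|^2\le\|\bw\|\|A\bw\|$ and
$\|\nabla\bw\|_{L^6}\le C\|A\bw\|$. The same interpolation, applied to
$\nabla\bw$, therefore gives
\begin{equation}\label{conv}
\|\bz\cdot\nabla\bw\|\le C\|\bz\|_{L^4}\|\bw\|^{1/8}\|A\bw\|^{7/8}
\le C\|\bz\|_{L^4}\|A\bw\| .
\end{equation}

\subsection{Galerkin approximations and their estimates}

Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of $\dot\bL^2$ with
$A\phi_j=\lambda_j\phi_j$ and $\lambda_j\uparrow\infty$. Let $P_m$ be the
orthogonal projection of $\bL^2$ onto the span of $\phi_1,\dots,\phi_m$. Fix any
$m$ with $\lambda_m\ge h^{-2}$. Expansion in eigenfunctions shows that
\eqref{ritz} holds with $P_m$ in place of $R_h$, and that $P_m$ does not increase
$\|\nabla\bv\|$ on $\dot\bH^1$ or $\|A\bv\|$ on $\dot\bH^2$.

The Galerkin approximation $\bw=\bw_m$ solves the ordinary differential equation
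\begin{equation}\label{gal}
\bw'+A\bw+P_m(\bw\cdot\nabla\bw)=0,\qquad \bw(0)=P_m\bu^0,
\end{equation}
in the range of $P_m$. It satisfies $\frac12\ddt\|\bw\|^2+\|\nabla\bw\|^2=0$, so
it exists and is smooth in $t$ for all $t\ge0$. By \eqref{FEM}, the numerical
solution satisfies
\begin{equation}\label{scheme}
(\bu_h^n-\bu_h^{n-1},\bv_h)+\tau(\nabla\bu_h^n,\nabla\bv_h)
+\tau b(\bu_h^{n-1},\bu_h^n,\bv_h)=0\qquad\forall\,\bv_h\in\bZ_h .
\end{equation}

Put $L=C_0M\ge1$. Both $\|\nabla\bw(0)\|$ and $\|\nabla\bu_h^0\|$ are at most
$\|\nabla\bu^0\|\le M$. Thus \eqref{sobolev} and \eqref{hyp} give
\begin{equation}\label{L4}
\|\bw(0)\|_{L^4}\le L,\qquad \|\bu_h^n\|_{L^4}\le L\quad(0\le n\le N).
\end{equation}
The energy identity for $\bw$, and \eqref{scheme} with $\bv_h=\bu_h^n$, give
\begin{equation}\label{energy}
\int_0^T\|\nabla\bw\|^2\dt+\sum_{n=1}^N\tau\|\nabla\bu_h^n\|^2
\le\tfrac12\|\bw(0)\|^2+\tfrac12\|\bu_h^0\|^2\le CM^2 .
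\end{equation}

\begin{lemma}\label{lem}
Let $0<S\le T$ and suppose that $\|\bw\|_{L^4}\le2L$ on $[0,S]$. Then
\begin{equation}\label{apriori}
\max_{[0,S]}\big(\|\bw'\|+\|A\bw\|\big)+\int_0^Sg^2\dt\le K,
\qquad\text{where}\quad g=\|\nabla\bw'\|+\|A\bw\|,
\end{equation}
and
\begin{equation}\label{error}
\|\bw(t)-\bu_h^n\|\le K(\tau+h)\qquad
\text{whenever }t,t_n\in[0,S]\text{ and }|t-t_n|\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
We bound six factors in each eighth power below by $2L$, and the other two by
\eqref{sobolev} and \eqref{energy}. This gives
\begin{equation}\label{eight}
\int_0^S\|\bw\|_{L^4}^8\dt+\sum_{n=1}^N\tau\|\bu_h^n\|_{L^4}^8\le CM^8 ,
\end{equation}
which is the reason that no constant depends on $T$.

\smallskip
\emph{Proof of \eqref{apriori}.}
Differentiate \eqref{gal} in time and test with $\bw'$. By \eqref{b},
\[
\frac12\ddt\|\bw'\|^2+\|\nabla\bw'\|^2=-b(\bw',\bw,\bw')
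\le C\|\bw\|_{L^4}^8\|\bw'\|^2+\frac12\|\nabla\bw'\|^2 .
\]
Moreover $\|\bw'(0)\|\le CM^2$ by \eqref{gal} and \eqref{conv}. Gronwall's
inequality and \eqref{eight} yield
\begin{equation}\label{wt}
\max_{[0,S]}\|\bw'\|^2+\int_0^S\|\nabla\bw'\|^2\dt\le K .
\end{equation}
Again by \eqref{gal} and \eqref{conv}, we have
$\|A\bw\|\le\|\bw'\|+CM\|\bw\|^{1/8}\|A\bw\|^{7/8}$. Young's inequality turns
this into
\[
\|A\bw\|\le2\|\bw'\|+CM^8\|\bw\| .
\]
By \eqref{wt}, \eqref{energy}, \eqref{sobolev} and $\|\bw\|\le M$, the right side
is bounded by $K$ in both $L^\infty(0,S)$ and $L^2(0,S)$. This proves
\eqref{apriori}.

\smallskip
\emph{Proof of \eqref{error}.}
Split the error as
\[
\bw(t)-\bu_h^j=\bd^j(t)+\be^j,\qquad
\bd^j(t)=\bw(t)-R_h\bw(t_j),\qquad \be^j=R_h\bw(t_j)-\bu_h^j\in\bZ_h .
\]
Let $n\ge1$ and $t_n\le S$. Since
$\bd^j(t)=(I-R_h)\bw(t)+R_h(\bw(t)-\bw(t_j))$, \eqref{ritz} gives
\begin{equation}\label{d}
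\|\nabla\bd^j(t)\|\le Ch\,g(t)+\int_{I_n}g(s)\,\mathrm{d}s
\qquad(t\in I_n,\ j=n-1,n).
\end{equation}
Test \eqref{gal} with $\be^n$, integrate over $I_n$, and subtract \eqref{scheme}
with $\bv_h=\be^n$. Because $b(\bw,\be^n,\be^n)=0$, the convection terms satisfy
\begin{align*}
b(\bw,\bw,\be^n)-b(\bu_h^{n-1},\bu_h^n,\be^n)
&=b(\bw,\bw-\bu_h^n,\be^n)+b(\bw-\bu_h^{n-1},\bu_h^n,\be^n)\\
&=b(\bw,\bd^n,\be^n)+b(\bd^{n-1}+\be^{n-1},\bu_h^n,\be^n).
\end{align*}
We thus obtain
\begin{equation}\label{erreq}
(\be^n-\be^{n-1},\be^n)+\tau\|\nabla\be^n\|^2
=-\tau b(\be^{n-1},\bu_h^n,\be^n)-\int_{I_n}r\dt,
\end{equation}
where
\begin{align*}
r={}&(\bw'-R_h\bw',\be^n)+(\bw\cdot\nabla\bw,P_m\be^n-\be^n)\\
&+(\nabla\bd^n,\nabla\be^n)+b(\bw,\bd^n,\be^n)+b(\bd^{n-1},\bu_h^n,\be^n).
\end{align*}
The first line is at most $CMh\,g\|\nabla\be^n\|$ in absolute value, by
\eqref{ritz} for $R_h$ and $P_m$, \eqref{sobolev} and \eqref{conv}. The second
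line is at most $CM(\|\nabla\bd^n\|+\|\nabla\bd^{n-1}\|)\|\nabla\be^n\|$ in
absolute value, by the first inequality in \eqref{b}, \eqref{sobolev} and the
$L^4$ bounds for $\bw$ and $\bu_h^n$. With \eqref{d} and the Cauchy--Schwarz
inequality, it follows that
\[
\int_{I_n}|r|\dt\le CM(\tau+h)\|\nabla\be^n\|\int_{I_n}g\dt
\le\frac\tau4\|\nabla\be^n\|^2+CM^2(\tau+h)^2\int_{I_n}g^2\dt .
\]
Insert this in \eqref{erreq}, apply \eqref{b} to $b(\be^{n-1},\bu_h^n,\be^n)$,
and use $2(\be^n-\be^{n-1},\be^n)\ge\|\be^n\|^2-\|\be^{n-1}\|^2$. For
$E_n=\|\be^n\|^2+\tau\|\nabla\be^n\|^2$ the result is
\[
E_n\le\big(1+C\tau\|\bu_h^n\|_{L^4}^8\big)E_{n-1}
+CM^2(\tau+h)^2\int_{I_n}g^2\dt .
\]
Since $\be^0=R_h(P_m\bu^0-\bu^0)$ and $\tau\le1$, we have
$E_0\le C\|\nabla(P_m\bu^0-\bu^0)\|^2\le CM^2h^2$. Iterating the recursion, and
using $1+x\le e^x$, \eqref{eight} and \eqref{apriori}, we find
$E_n\le K(\tau+h)^2$ whenever $0\le t_n\le S$. Finally, for $t$ and $t_n$ as in
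\eqref{error},
\[
\|\bw(t)-\bu_h^n\|\le\tau\max_{[0,S]}\|\bw'\|+Ch\|\nabla\bw(t_n)\|+\|\be^n\|
\le K(\tau+h).\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness up to time $T$}

We claim that $\|\bw\|_{L^4}<2L$ on all of $[0,T]$. If not, then by \eqref{L4}
and continuity there is a first time $S\in(0,T]$ with $\|\bw(S)\|_{L^4}=2L$.
Lemma \ref{lem} applies on $[0,S]$, and in particular
$\|\bw(S)\|_{L^6}\le C\|A\bw(S)\|\le K$. Let $t_n$ be the last grid point in
$[0,S]$. Apply \eqref{transfer} to $\bw(S)$ and $\bv=\bu_h^n$. By \eqref{L4} and
\eqref{error},
\begin{equation}\label{close}
16L^4\le8L^4+\exp(C_*M^8)(\tau+h),
\end{equation}
where $C_*>0$ depends only on $\Omega$ and the constants in
\eqref{approx}--\eqref{infsup}. We take this $C_*$ in \eqref{mesh}. Then
\eqref{close} gives $8L^4<2$, which contradicts $L\ge1$. The claim follows.

Consequently \eqref{apriori} and \eqref{error} hold with $S=T$ for every $\bw_m$
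with $\lambda_m\ge h^{-2}$, and $K$ does not depend on $m$. These functions are
$K$-Lipschitz from $[0,T]$ to $\dot\bL^2$. Their values lie in the set
$\{\bv\in\dot\bH^2:\|A\bv\|\le K\}$, which is compact in $\dot\bL^2$. By the
Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];\dot\bL^2)$. Its
limit $\bu$ is $K$-Lipschitz with values in the same set, so it satisfies
\eqref{reg}, and $\bu(0)=\bu^0$.

Since $\|\nabla\bv\|^2\le\|\bv\|\|A\bv\|$, the subsequence converges also in
$C([0,T];\dot\bH^1)$. The form $b$ is continuous on $\dot\bH^1$, so for each $j$
we may pass to the limit in
\[
(\bw_m(t)-\bu^0,\phi_j)
+\int_0^t\big[(\nabla\bw_m,\nabla\phi_j)+b(\bw_m,\bw_m,\phi_j)\big]\,\mathrm{d}s=0
\qquad(m\ge j).
\]
Hence the field $\partial_t\bu+\bu\cdot\nabla\bu-\Delta\bu$, which belongs to
$L^\infty(0,T;\bL^2)$ by \eqref{reg} and \eqref{conv}, is orthogonal to
$\dot\bL^2$ for almost every $t$. It therefore equals $-\nabla p$ for a unique
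$p\in L^\infty(0,T;H^1\cap L^2_0)$. Thus $(\bu,p)$ solves \eqref{NS}. Passing to
the limit in \eqref{error} proves Remark \ref{remerr}.

If $\tilde\bu$ is another solution satisfying \eqref{reg}, then by \eqref{b} the
difference $\bz=\bu-\tilde\bu$ obeys
\[
\frac12\ddt\|\bz\|^2+\|\nabla\bz\|^2=-b(\bz,\bu,\bz)
\le C\|\bu\|_{L^4}^8\|\bz\|^2+\frac12\|\nabla\bz\|^2
\]
for almost every $t$. Since $\bz(0)=0$, Gronwall's inequality gives $\bz=0$. This
completes the proof of Theorem \ref{main}.\qed

\end{document}
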